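\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{The number of Ising spins for neuromorphic quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bit-quantum map expresses a density matrix for $Q$ qubits by expectation values of two-valued functions of classical Ising spins. It is complete if every density matrix can be reached. We prove that the smallest number of spins of a complete map is of order $2^{Q/2}$. For large $Q$ it lies between $1.44\cdot 2^{Q/2}$ and $1.81\cdot 2^{Q/2}$. With polynomially many spins the attainable fidelity for a typical pure state is exponentially small, whatever neural dynamics drives the spins. We also construct an explicit complete map from products of $8Q\,2^Q$ spins. Contrary to an earlier numerical conclusion, the correlation map is incomplete already for two qubits. Its proposed extension fails for all $Q\geq3$.
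\end{abstract}

\maketitle

\section{Introduction}

Pehle and Wetterich have proposed to store a quantum state in the correlations of spiking neurons, with an Ising spin recording whether a given neuron is active \cite{pw,w19}. Arbitrary quantum gates can be performed in this way only if the map from classical probabilities to density matrices is complete. These authors inferred from a numerical study that the correlation map is complete for two qubits, and found an obstruction for three qubits. They proposed an extended map with quadratically many spins and left its completeness open. The number of spins needed for $Q$ qubits is still listed as unknown in \cite{w24}. To our knowledge, the only map known to be complete for all $Q$ uses $4^Q-1$ independent spins. In this paper we determine the smallest number asymptotically, up to a factor $\sqrt{\pi/2}<1.26$.

We proceed in four steps:
\begin{enumerate}
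\item We show that the correlation map is incomplete for $Q=2$, and that the extended correlation map is incomplete for every $Q\geq3$.
\item We bound the mean fidelity of an arbitrary bit-quantum map. It follows that completeness requires at least $2^{Q/2}/\ln2-O(Q)$ spins.
\item We construct a complete correlation map with $8Q\,2^Q$ spins. If only correlations of order at most $k\geq2$ are admitted, $\lceil 8k\,2^{(1+2/k)Q}\rceil$ spins suffice.
\item We prove that there is a complete bit-quantum map with $(\sqrt{\pi/2}+o(1))\,2^{Q/2}/\ln2$ spins. This map is exact for all states.
\end{enumerate}
The second and fourth steps together are our main result, eq.~\eqref{main}, which also covers states mixed with white noise. All derivations are analytic.

Related questions have been studied in communication complexity. A message of roughly $2^{Q/2}$ bits permits an estimate of an arbitrary observable with constant error \cite{raz,gs}, and that many bits are needed to estimate Pauli operators with small relative error \cite{sankar}. For constant additive error, all Pauli expectation values have a description of polynomial length \cite{a05,online,king}. Nearly $2^Q$ bits are needed to sample a complete Clifford measurement \cite{kretschmer}, and order $2^Q$ bits if the receiver has to prepare a noisy copy of the state \cite{svegborn}. No message of bounded length simulates all measurements exactly once $Q\geq2$ \cite{gois}. A complete bit-quantum map solves a different task, namely the exact simulation of one freely chosen Pauli measurement. Our bounds give the cost of this task. We use several techniques from these works and indicate them where they enter.

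\section{Bit-quantum maps for $Q$ qubits}

We write $d=2^Q$ and $D=d^2-1$. The generators $L_\mu=\tau_{\mu_1}\otimes\dots\otimes\tau_{\mu_Q}$ are tensor products of Pauli matrices and the unit matrix $\tau_0$. The multi-index $\mu$ runs over the $D$ values different from $(0,\dots,0)$. A density matrix takes the form
\begin{equation}
\rho=\frac1d\Big(1+\sum_\mu\chi_\mu L_\mu\Big),\qquad \chi_\mu(\rho)=\tr(\rho L_\mu),
\label{rho}
\end{equation}
and its coefficients obey
\begin{equation}
|\chi_\mu|\leq1,\qquad |\chi|_2^2=d\tr\rho^2-1\leq d-1 .
\label{purity}
\end{equation}

Consider $N$ Ising spins with configurations $s\in\{\pm1\}^N$ and probabilities $p_s$. As in \cite{w19,w24}, a bit-quantum map associates a possibly composite Ising spin $\sigma_\mu(s)=\pm1$ to each $\mu$. We admit arbitrary functions $\sigma_\mu$, fixed independently of the quantum state. Inserting
\begin{equation}
\chi_\mu=\langle\sigma_\mu\rangle=\sum_sp_s\,\sigma_\mu(s)
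\label{map}
\end{equation}
into eq.~\eqref{rho} yields a hermitian matrix $\rho[p]$. We speak of a correlation map if each $\sigma_\mu$ is a product of spins. Time averages for $N$ selected neurons of a network are of the form \eqref{map}, with $p_s$ the fraction of time spent in the configuration $s$.

A map is complete at visibility $\eta\in(0,1]$ if for every density matrix $\rho$ there is a distribution $p$ with
\begin{equation}
\rho[p]=\eta\rho+(1-\eta)/d .
\label{vis}
\end{equation}
Equivalently, the convex hull of the vectors $\sigma(s)\in\mathbf R^D$ contains all vectors $\eta\chi(\rho)$. Completeness without qualification means $\eta=1$. We denote the smallest possible number of spins by $N_\eta(Q)$. It is nondecreasing in $\eta$, and independent spins show $N_\eta(Q)\leq D$.

Our main result is expressed in terms of
\begin{equation}
m=\eta\,2^{Q/2}.
\end{equation}
There is an absolute constant $C$ such that for all $Q\geq1$ and $0<\eta\leq1$
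\begin{subequations}\label{main}
\begin{align}
N_\eta(Q)\ln2&\geq m-\ln(1+m)-2,\label{lower}\\
N_\eta(Q)\ln2&\leq\sqrt{\frac\pi2}\,m+C\big(Qm^{4/5}+Q^5\big).\label{upper}
\end{align}
\end{subequations}
The numbers in the abstract follow for $\eta=1$ from $1/\ln2>1.44$ and $\sqrt{\pi/2}/\ln2<1.81$.

For the upper bound we may work with vectors $v\in[-1,1]^D$ instead of sign vectors. If $u$ is uniform on $[-1,1]$, the vector with components $\sgn(v_\mu-u)$ has mean $v$. Apart from ties, it takes at most $D+1=4^Q$ values. Hence any finite set $V\subset[-1,1]^D$ whose convex hull contains all $\eta\chi(\rho)$ gives
\begin{equation}
N_\eta(Q)\leq\lceil\log_2|V|\rceil+2Q .
\label{round}
\end{equation}
One simply labels the resulting sign vectors by spin configurations.

\section{Incompleteness of the correlation map for $Q=2$}

The two-qubit correlation map of \cite{pw,w19} uses six spins and sets $\chi_{kl}=\langle s^{(1)}_ks^{(2)}_l\rangle$ for $k,l=1,2,3$. In every configuration one has
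\begin{equation}
s^{(1)}_1\big(s^{(2)}_1+s^{(2)}_2\big)+s^{(1)}_2\big(s^{(2)}_1-s^{(2)}_2\big)=\pm2 .
\end{equation}
Every matrix $\rho[p]$ therefore obeys the CHSH inequality \cite{chsh}
\begin{equation}
\chi_{11}+\chi_{12}+\chi_{21}-\chi_{22}\leq2 .
\label{chsh}
\end{equation}
It is known that Pauli measurements suffice to violate this inequality \cite{howard}. For the state
\begin{equation}
\phi=\frac1{\sqrt2}\big(|00\rangle+e^{i\pi/4}|11\rangle\big)
\label{phi}
\end{equation}
one finds $\chi_{11}=\chi_{12}=\chi_{21}=-\chi_{22}=1/\sqrt2$, and the left side of eq.~\eqref{chsh} equals $2\sqrt2$. The correlation map is thus incomplete. By the Cauchy--Schwarz inequality, the squared Frobenius distance to this state obeys for every $p$
\begin{equation}
\big|\rho[p]-|\phi\rangle\langle\phi|\big|_2^2\geq\frac{(2\sqrt2-2)^2}{16}>0.04 .
\end{equation}

The numerical test in \cite{pw} followed sequences of unitary gates applied to random density matrices. Such a test can miss the obstruction. The gates preserve $\tr\rho^2$, and for $\tr\rho^2\leq1/2$ eq.~\eqref{purity} already implies eq.~\eqref{chsh}.

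The same state settles the question for the extended correlation map. For $Q\geq3$ this map contains independent pair spins $s^{(23)}_{lj}$ and requires
\begin{equation}
\chi_{klj0\dots0}=\langle s^{(1)}_k\,s^{(23)}_{lj}\rangle,\qquad k,l,j=1,2,3 .
\end{equation}
The four coefficients with $j=3$ and $k,l=1,2$ must obey eq.~\eqref{chsh}, with $s^{(23)}_{l3}$ in the role of $s^{(2)}_l$. For the state $\phi\otimes|0\dots0\rangle$ they take the values given after eq.~\eqref{phi}. The extended correlation map is therefore incomplete for every $Q\geq3$.

\section{Lower bound for many qubits}

One could try to remove such obstructions one by one, adding further spins. We next show that polynomially many spins never suffice. We average over pure states and bound a maximum by exponential moments, a strategy used for Clifford measurements in \cite{kretschmer}.

For an arbitrary map with $N\geq1$ spins we have
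\begin{equation}
\rho[p]=\frac1d+\sum_sp_sB(s),\quad B(s)=\frac1d\sum_\mu\sigma_\mu(s)L_\mu .
\end{equation}
Each $B(s)$ is traceless, with $\tr B(s)^2\leq D/d<d$. Its eigenvalues can be written as $\sqrt d\,\beta_j$, where $\sum_j\beta_j=0$ and $\sum_j\beta_j^2\leq1$.

Let $g\in\mathbf C^d$ have the Gaussian density $\pi^{-d}e^{-|g|^2}$. For $0<\theta<1$, integration in an eigenbasis of $B(s)$ gives
\begin{align}
\ln\E\,e^{\theta\langle g|B(s)|g\rangle/\sqrt d}
&=\sum_{k\geq2}\frac{\theta^k}{k}\sum_j\beta_j^k\nonumber\\
&\leq-\theta-\ln(1-\theta).
\end{align}
We put $n=N\ln2$, bound the maximum of the $2^N$ exponentials by their sum, and apply Jensen's inequality. This yields
\begin{equation}
\frac{\E\max_s\langle g|B(s)|g\rangle}{\sqrt d}\leq\frac{n-\theta-\ln(1-\theta)}{\theta}.
\end{equation}
For $\theta=n/(n+1)$ the right side equals $n+(1+1/n)\ln(1+n)$, which is at most $n+\ln(1+n)+1$. The unit vector $\psi=g/|g|$ is uniformly distributed and independent of $|g|$, and $\E|g|^2=d$. We obtain
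\begin{equation}
\E_\psi\max_p\langle\psi|\rho[p]|\psi\rangle\leq\frac1d+\frac{n+\ln(1+n)+1}{\sqrt d}.
\label{fid}
\end{equation}
For positive $\rho[p]$ the overlap on the left is the fidelity. Restricting $p$ by positivity, or by further quantum constraints, can only lower the maximum.

If the map is complete at visibility $\eta$, the left side of eq.~\eqref{fid} is at least $1/d+\eta(1-1/d)$. Hence $n+\ln(1+n)\geq m-2$. For $n\leq m$ this implies eq.~\eqref{lower}, and for $n>m$ there is nothing to show.

Eq.~\eqref{fid} also shows that the failure of small maps concerns typical states. For $Q=40$ the extended correlation map has $(9Q^2-3Q)/2=7140$ spins. Even with optimal probabilities its mean fidelity is below $0.005$.

\section{Complete correlation maps}
\label{sec:corr}

Our third task is a complete map built from products of spins. Let $R$ be a positive integer, and let $\E_0$ denote the average with equal weights for all configurations. Suppose that
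\begin{equation}
\E_0\prod_{\mu\in T}\sigma_\mu=0\quad\text{for }1\leq|T|\leq8R .
\label{indep}
\end{equation}
We claim that every vector $x\in\mathbf R^D$ with
\begin{equation}
|x_\mu|\leq1,\qquad|x|_2^2\leq R-1
\label{ball}
\end{equation}
can then be realized as $x_\mu=\langle\sigma_\mu\rangle$. We use a classical wave function $q$ as in \cite{pw}, with $p_s$ proportional to $q(s)^2$, and choose it as a polynomial of low degree in the $\sigma_\mu$. Similar test functions are familiar from coding theory \cite{ns}.

Let $I$ be the set of indices with $|x_\mu|>1/2$, and $J$ its complement. For $\mu\in J$ define $\theta_\mu\in[0,\pi/4]$ by $\sin2\theta_\mu=2|x_\mu|$. Since $\cos^2\theta_\mu\geq1/2$, we have $\sin^2\theta_\mu\leq2x_\mu^2$. Put $\ell=\lfloor4\sum_{\mu\in J}x_\mu^2\rfloor+1$. For arbitrary signs $\xi_\mu=\pm1$ we take
\begin{align}
q={}&\prod_{\mu\in I}\frac{1+\xi_\mu\sigma_\mu}{\sqrt2}\nonumber\\
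&\times\sum_{\substack{T\subset J\\|T|\leq\ell}}\ \prod_{\mu\in T}\xi_\mu\sigma_\mu\sin\theta_\mu\prod_{\mu\in J\setminus T}\cos\theta_\mu .
\end{align}
The degree of $q$ is at most $|I|+\ell\leq4|x|_2^2+1\leq4R-3$. Both $q^2$ and $q^2\sigma_\mu$ have degree below $8R$. By eq.~\eqref{indep}, their averages can be evaluated as if all $\sigma_\mu$ were independent.

To express the result, let $Z=\sum_{\mu\in J}Z_\mu$ be a sum of independent variables $Z_\mu\in\{0,1\}$ with means $\sin^2\theta_\mu$. Then
\begin{align}
\E_0\,q^2&=\Pr(Z\leq\ell),\\
\E_0\,q^2\xi_\mu\sigma_\mu&=2|x_\mu|\Pr(Z-Z_\mu\leq\ell-1),\quad\mu\in J .
\end{align}
In the second line only pairs of sets $T$ and $T\cup\{\mu\}$ contribute. The mean of $Z$ is at most $\ell/2$, so Markov's inequality gives $\Pr(Z\leq\ell-1)\geq1/2$. Both probabilities above thus lie in $[1/2,1]$. For $\mu\in I$ one has $q^2\xi_\mu\sigma_\mu=q^2$. The normalized distribution therefore yields
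\begin{equation}
\langle\sigma_\mu\rangle=\xi_\mu b_\mu,\qquad b_\mu\geq|x_\mu|,
\end{equation}
for all $\mu$, where the $b_\mu$ do not depend on the signs. Varying $\xi$ we reach all corners of a box that contains $x$. A mixture of these distributions realizes $x$, as claimed.

Condition \eqref{indep} can be met with $8QR$ spins by the standard construction from BCH codes \cite{abi}. We identify the indices $\mu$ with the nonzero elements $\alpha$ of the field with $4^Q$ elements. After a choice of basis over $\{0,1\}$, a configuration consists of $4R$ field elements $c_j$, each described by $2Q$ spins. With $\mathrm{Tr}$ the field trace to $\{0,1\}$ we define
\begin{equation}
\sigma_\alpha=(-1)^{\mathrm{Tr}\sum_{j=1}^{4R}c_j\alpha^{2j-1}} .
\label{bch}
\end{equation}
The exponent is linear in the bits, so $\sigma_\alpha$ is a product of spins. The average in eq.~\eqref{indep} vanishes unless $\sum_{\alpha\in T}\alpha^k=0$ for all odd $k<8R$. By squaring, this would hold for all $k=1,\dots,8R$. That is impossible, since the Vandermonde matrix $(\alpha^k)$ with $\alpha\in T$ and $1\leq k\leq|T|$ is invertible.

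By eq.~\eqref{purity}, all density matrices obey eq.~\eqref{ball} with $R=d$. We conclude that eq.~\eqref{bch} defines a complete correlation map with $8Q\,2^Q$ spins.

The order of the correlations can be limited to any $k\geq2$. Take $N=\lceil8k\,d^{1+2/k}\rceil$, and let each $\sigma_\mu$ be a product of $k$ spins, all drawn independently and uniformly. A product of $j$ different $\sigma_\mu$ has a nonzero average only if its $kj$ factors coincide in pairs. There are at most $(kj)^{kj/2}$ pairings, so this has probability at most $(kj/N)^{kj/2}$. The probability that eq.~\eqref{indep} fails for $R=d$ is thus at most
\begin{equation}
\sum_{j=1}^{8d}\bigg[\frac{eD}{j}\Big(\frac{kj}{N}\Big)^{k/2}\bigg]^j\leq\sum_{j\geq1}\Big(\frac e8\Big)^j<1 .
\end{equation}
Here we have used that the bracket is largest for $j=8d$. Some choice of the products is therefore complete.

\section{Small expectation values}
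\label{sec:gauss}

The preceding construction uses only the constraints \eqref{purity}. To reach $2^{Q/2}$ spins we have to use that $\chi$ is quadratic in a wave function with $d$ components. We first treat the small coefficients. The starting point is Raz's idea to describe a state by a well aligned member of a list of random vectors \cite{raz}. We keep only the signs of the Pauli expectation values of these vectors, and compute the resulting bias.

Let $d\geq4$ and $0<t\leq2\sqrt d$. We will show that there are a set $G\subset\{\pm1\}^D$ and a number $\gamma$ with
\begin{align}
\ln|G|&\leq t+2\sqrt{t\ln d}+O(Q),\label{Gsize}\\
\gamma&\geq t\sqrt{\frac{2}{\pi(d+2+2t)}},\label{gamma}
\end{align}
such that for every pure state, with coefficients $\chi_\mu$, some $y\in\conv G$ obeys for all $\mu$
\begin{equation}
|y_\mu-\gamma\chi_\mu|\leq\frac23\Big(\frac t{\sqrt d}\Big)^3|\chi_\mu|^3+\frac8d .
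\label{cubic}
\end{equation}
Here and below the constants in $O(\cdot)$ are absolute.

Define $v_\mu(g)=\sgn\langle g|L_\mu|g\rangle$. For a unit vector $\psi$, let $\E'$ denote the average over the Gaussian distribution of $g$ with its center shifted to $\sqrt t\,\psi$. The two eigenspaces of $L_\mu$ have dimension $d/2$, and $\psi$ has the weights $(1\pm\chi_\mu)/2$ in them. For a single complex component $g_j$ with mean $a$, the average of $e^{iu|g_j|^2}$ equals $(1-iu)^{-1}\exp[iu|a|^2/(1-iu)]$. Multiplying these factors we find
\begin{align}
\E' e^{iu\langle g|L_\mu|g\rangle}&=h(u)\exp\frac{it\chi_\mu u}{1+u^2},\\
h(u)&=(1+u^2)^{-d/2}\exp\frac{-tu^2}{1+u^2}.
\end{align}
We now use $\sgn X=\frac2\pi\int_0^\infty\sin(uX)\,du/u$. The partial integrals are uniformly bounded, so the average may be taken inside. This gives $\E'v_\mu=\Phi(\chi_\mu)$, with the same function for all $\mu$,
\begin{equation}
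\Phi(x)=\frac2\pi\int_0^\infty h(u)\sin\Big(\frac{txu}{1+u^2}\Big)\frac{du}u .
\end{equation}
We define $\gamma$ as its slope at the origin,
\begin{equation}
\gamma=\frac{2t}\pi\int_0^\infty\frac{h(u)}{1+u^2}\,du .
\end{equation}
The integrand is at least $e^{-(d/2+1+t)u^2}$, which proves eq.~\eqref{gamma}. Bernoulli's inequality gives $h(u)\leq(1+du^2/4)^{-2}$, and hence
\begin{equation}
\int_0^\infty h\,du\leq\frac{\pi}{2\sqrt d},\qquad\int_0^\infty u^2h\,du\leq\frac{2\pi}{d^{3/2}} .
\end{equation}
With $|\sin a-a|\leq|a|^3/6$ we infer
\begin{equation}
|\Phi'|\leq\gamma\leq2,\quad|\Phi(x)-\gamma x|\leq\frac23\Big(\frac t{\sqrt d}\Big)^3|x|^3 .
\label{Phi}
\end{equation}

It remains to replace the Gaussian averages by one finite list that serves all states. The density of the shifted distribution relative to the centered one is
\begin{equation}
w_\psi(g)=\exp\big(2\sqrt t\,\mathrm{Re}\langle\psi|g\rangle-t\big).
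\end{equation}
In the shifted distribution $\ln w_\psi$ is normal with mean $t$ and variance $2t$. It exceeds
\begin{equation}
\ln\Lambda=t+2\sqrt{t\ln d}
\end{equation}
with probability at most $1/d$. Let $\bar w_\psi$ equal $w_\psi$ where $w_\psi\leq\Lambda$, and zero elsewhere. If $f$ is any of the $d^2$ functions $1$ and $v_\mu$, the centered average $\E$ obeys
\begin{equation}
|\E\,\bar w_\psi f-\E'f|\leq\frac1d,\qquad\E(\bar w_\psi f)^2\leq\Lambda .
\label{trunc}
\end{equation}

Draw $g_1,\dots,g_M$ independently from the centered distribution. Since $|\bar w_\psi f|\leq\Lambda$, Bernstein's inequality shows that the sample mean of $\bar w_\psi f$ deviates from its expectation by more than $1/d$ with probability at most $2\exp[-M/(4\Lambda d^2)]$. By the usual volume estimate there is a net of at most $(3d)^{2d}$ unit vectors that approximates every unit vector within distance $1/d$. We take the smallest integer
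\begin{equation}
M>4\Lambda d^2\ln\big[2d^2(3d)^{2d}\big].
\end{equation}
With positive probability none of these deviations occurs, for any $f$ and any $\psi$ in the net. We fix such a sample and put $G=\{v(g_1),\dots,v(g_M)\}$. This set obeys eq.~\eqref{Gsize}.

For $\psi$ in the net we define
\begin{equation}
A=\frac1M\sum_j\bar w_\psi(g_j),\quad y=\frac1{AM}\sum_j\bar w_\psi(g_j)v(g_j).
\end{equation}
By eq.~\eqref{trunc} and the choice of the sample, $|A-1|\leq2/d$ and $|Ay_\mu-\Phi(\chi_\mu)|\leq2/d$. Thus $y\in\conv G$ and $|y_\mu-\Phi(\chi_\mu)|\leq4/d$. For arbitrary $\psi$ we use the vector $y$ of the closest point of the net. This changes $\chi_\mu$ by at most $2/d$, and $\Phi(\chi_\mu)$ by at most $4/d$. Together with eq.~\eqref{Phi} this establishes eq.~\eqref{cubic}.

\section{Completeness with order $2^{Q/2}$ spins}

We are now ready for the upper bound \eqref{upper}. The set $G$ distorts the large coefficients, and even the small ones are not yet exact. Both defects can be removed with a subleading number of additional spins. These first store a rough approximation of the state, which sorts the coefficients into large, intermediate and small ones. Each class is then represented exactly.

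We assume for the moment $m\geq(4Q)^5$ and choose
\begin{equation}
\epsilon=\frac{\sqrt Q}{m^{2/5}},\quad\delta=\frac Q{m^{1/5}},\quad t=(1+2\delta)\sqrt{\frac\pi2}\,m .
\label{par}
\end{equation}
Since $1024\leq m\leq\sqrt d$, we have $Q\geq20$, $1/d\leq\epsilon\leq1/20$, $\delta\leq1/4$ and $t\leq2m$. By convexity it suffices to represent $\eta\chi$ for the coefficients $\chi=\chi(\rho)$ of a pure state.

\emph{Rough approximation.} There is a fixed set $\Omega$ of density matrices, with $\ln|\Omega|=O(Q^2/\epsilon^2)$, such that for every $\rho$ some $\omega\in\Omega$ obeys
\begin{equation}
|\chi_\mu(\rho)-\chi_\mu(\omega)|\leq\epsilon\quad\text{for all }\mu .
\label{net}
\end{equation}
This is known from online learning of quantum states \cite{online}, and we recall the argument. Write $\omega=e^H/\tr e^H$ and start with $H=0$. If eq.~\eqref{net} fails for some $\mu$, add $\epsilon\xi L_\mu$ to $H$, with $\xi$ the sign of $\chi_\mu(\rho)-\chi_\mu(\omega)$. We use the Golden--Thompson inequality $\tr e^{X+Y}\leq\tr(e^Xe^Y)$, and Hoeffding's bound $\ln\langle e^{\epsilon X}\rangle\leq\epsilon\langle X\rangle+\epsilon^2/2$ for $X=\pm1$. The relative entropy $S=\tr\rho(\ln\rho-\ln\omega)$ then changes by
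\begin{equation}
\Delta S\leq-\epsilon\xi\chi_\mu(\rho)+\ln\tr\big(\omega e^{\epsilon\xi L_\mu}\big)\leq-\epsilon^2/2 .
\end{equation}
Since $S\geq0$, and initially $S\leq\ln d$, the procedure stops after at most $2\epsilon^{-2}\ln d$ steps. Each step is one of $2D$ possibilities. We take for $\Omega$ all matrices reached by such sequences.

We now fix $\omega\in\Omega$ and consider the pure states that obey eq.~\eqref{net}. An index $\mu$ is called large if $|\chi_\mu(\omega)|>3/4$, small if $|\chi_\mu(\omega)|\leq\epsilon$, and intermediate otherwise. For each nonempty class we construct a set of vectors with entries in $[-1,1]$, indexed by that class. The set depends on $\omega$ but not on $\rho$. Its convex hull contains the corresponding part of $\eta\chi$.

\emph{Large coefficients.} If $L_\mu$ and $L_\nu$ anticommute, then $(aL_\mu+bL_\nu)^2=a^2+b^2$ for real $a,b$. This implies $\chi_\mu(\omega)^2+\chi_\nu(\omega)^2\leq1$. The generators with large indices therefore commute. The elements of a common eigenbasis define at most $d$ vectors of eigenvalues. Averaging them with the diagonal elements of $\rho$ in this basis reproduces $\chi_\mu$. Multiplication of these vectors by $\eta$ gives a suitable set $V_1$, with $|V_1|\leq d$.

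\emph{Intermediate coefficients.} Here $|\chi_\mu|\leq4/5$. We use a Bell measurement on $\rho\otimes\omega$, an idea taken from shadow tomography \cite{king}. All operators $L_\mu\otimes L_\mu$ commute, and their expectation values are $\chi_\mu\,\chi_\mu(\omega)$. Consider $K$ independent outcomes of a measurement in a common eigenbasis, which has $d^2$ elements. Let $Y_\mu$ be the mean of the $K$ eigenvalues of $L_\mu\otimes L_\mu$, divided by $\chi_\mu(\omega)$. The vector $Y$ has expectation $\chi$ and takes values in a set of at most $d^{2K}$ points that is independent of $\rho$. Moreover $|Y_\mu|\leq1/\epsilon\leq d$, and Hoeffding's inequality gives
\begin{equation}
\Pr\big(|Y_\mu-\chi_\mu|>1/10\big)\leq2e^{-K\epsilon^2/200}.
\end{equation}
Let $\bar Y_\mu$ be the point of $[-9/10,9/10]$ closest to $Y_\mu$. For $K=\lceil200\epsilon^{-2}\ln(20d^3)\rceil$ we find
\begin{equation}
\sum_\mu|\chi_\mu-\E\bar Y_\mu|\leq2d^3e^{-K\epsilon^2/200}\leq\frac1{10}.
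\end{equation}
The difference $\chi-\E\bar Y$ is thus a convex combination of the vectors $\pm\hat e_\mu/10$, with $\hat e_\mu$ the coordinate unit vectors. The set $V_2$ of all vectors $\eta(\bar Y\pm\hat e_\mu/10)$ has the required properties, and $\ln|V_2|=O(Q^2/\epsilon^2)$.

\emph{Small coefficients.} Here $|\chi_\mu|\leq2\epsilon$. We take $G$, $\gamma$ and $y$ from sect.~\ref{sec:gauss}, with $t$ given by eq.~\eqref{par}. Since $(1+t)/d\leq3/m\leq\delta/2$, eq.~\eqref{gamma} implies
\begin{equation}
\kappa\equiv\frac\eta\gamma\leq\frac{\sqrt{1+2(1+t)/d}}{1+2\delta}\leq\frac{1+\delta/2}{1+2\delta}\leq1-\delta .
\label{kappa}
\end{equation}
This leaves a margin $\delta$ for a correction. We define $z$ on the small indices by
\begin{equation}
\eta\chi=\kappa y+\delta z,
\label{split}
\end{equation}
and set its other components to zero. From eq.~\eqref{cubic}, $\kappa\leq1$ and $t/\sqrt d\leq2\eta$ we obtain
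\begin{equation}
\delta|z_\mu|\leq22\,\eta\epsilon^2|\chi_\mu|+8/d .
\end{equation}
With $|\chi_\mu|\leq2\epsilon$, $\eta|\chi|_2\leq m$ and $d\geq m^2$ this yields
\begin{align}
|z_\mu|&\leq\frac{44\sqrt Q+8}m\leq1,\\
|z|_2&\leq\frac{22\epsilon^2m+8}\delta\leq30\,m^{2/5}.
\end{align}
The vector $z$ therefore obeys eq.~\eqref{ball} with $R=\lceil900m^{4/5}\rceil+1$. By sect.~\ref{sec:corr} it lies in the convex hull of the at most $2^{8QR}$ sign vectors $\sigma(s)$ of eq.~\eqref{bch}. Let $V_3$ consist of all vectors $\kappa v+\delta\sigma(s)$ with $v\in G$, restricted to the small indices. By eq.~\eqref{kappa} their entries lie in $[-1,1]$. By eq.~\eqref{split} their convex hull contains $\eta\chi$. Their number obeys $\ln|V_3|\leq\ln|G|+O(Qm^{4/5})$.

We finally combine the three classes in
\begin{equation}
V=\bigcup_{\omega\in\Omega}V_1(\omega)\times V_2(\omega)\times V_3(\omega)\subset[-1,1]^D .
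\end{equation}
The convex hull of a product is the product of the convex hulls. Hence $\conv V$ contains $\eta\chi(\rho)$ for every pure state, and therefore for every density matrix. Using $Q^2/\epsilon^2=\delta m=Qm^{4/5}$ and eq.~\eqref{Gsize} we find
\begin{equation}
\ln|V|\leq\sqrt{\frac\pi2}\,m+O\big(Qm^{4/5}\big).
\end{equation}
With eq.~\eqref{round} this proves eq.~\eqref{upper} for $m\geq(4Q)^5$.

If $m<(4Q)^5\leq2^{Q/2}$, we increase $\eta$ until $m=(4Q)^5$. Monotonicity gives $N_\eta(Q)=O(Q^5)$. Only finitely many $Q$ have $2^{Q/2}<(4Q)^5$, and for them the bound $N_\eta(Q)\leq D$ is absorbed in $C$. This completes the proof of eq.~\eqref{main}.

\section{Consequences for spiking neurons}

The bound \eqref{fid} involves only the number of neurons that are read out. It is not affected by hidden neurons, the neuron model, the averaging time or the learning rule. A network that represents all states through eq.~\eqref{map} needs exponentially many such neurons. A fixed amount of white noise reduces their number only by a constant factor. On the other hand, the required number is just the square root of the number of quantum amplitudes. For a complete map, every gate $U$ corresponds to a change from $p$ to a distribution $p'$ with $\rho[p']=U\rho[p]U^\dagger$.

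There are neuromorphic encodings with only $2Q$ visible neurons, based on informationally complete measurements \cite{czischek}. They reconstruct $\chi_\mu$ from functions with values outside $[-1,1]$. The derivation of eq.~\eqref{lower} used only $|\sigma_\mu|\leq1$, so it applies to functions bounded by $1/\eta$ after rescaling. For $N=O(Q)$ their range must be at least of order $2^{Q/2}/Q$. In contrast, a single observation of $\sigma_\mu$ in a complete bit-quantum map has exactly the statistics of a quantum measurement of $L_\mu$.

Some questions remain. We have not determined the constant in eq.~\eqref{main} within the interval $[1,\sqrt{\pi/2}]$. For maps built only from products of spins, our bounds leave a gap between order $2^{Q/2}$ and $8Q\,2^Q$. Finally, the set $G$ is obtained from an existence argument. We make no claim that the resulting functions $\sigma_\mu$ can be evaluated efficiently, or that a spiking network can learn the required distributions efficiently.

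\end{document}
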